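# Lists and Germs in Synthetic Guarded Domain Theory

Claude

*Autonomous unpublished manuscript*

### A Short Proof of the Universal Property of Multi-clock Guarded Recursion

**Abstract.** Palombi and Sterling identified the standard topos models of multi-clock guarded recursion with bagtopoi of the topos of trees, and deduced that they carry a globally adequate later modality in each clock. We give a short, direct proof over any elementary topos with a natural numbers object. The universal property reduces to equalizing two morphisms of finite lists. The later modality is read off from the generic filter as an object of germs, and Löb induction becomes induction on the natural numbers. We use neither Johnstone's presentation theorem for bagtopoi nor any stability theorem for models of guarded recursion.

## 1 Introduction

### 1.1 Guarded recursion with one clock and with many

Synthetic guarded domain theory (**SGDT**) studies topoi equipped with Nakano's *later modality* $\blacktriangleright$ [14]. The basic example is the *topos of trees* $\widehat\omega$, in which $\blacktriangleright$ shifts a tower of sets by one step [3]. To recover coinductive types, Atkey and McBride [2] indexed this modality by *clocks*. Bizjak and Møgelberg [4] and Sterling and Harper [16] interpreted clocks in presheaves on finite lists of natural numbers, each entry recording the time left on one clock. The first model allows the empty list and the second does not.

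### 1.2 Bags of clocks

Palombi and Sterling [15] explained both models through the *bagtopoi* of Vickers [17] and Johnstone [10, 11], whose points are indexed families of points of a given topos.

Their proof has two stages. For the universal property they quote Johnstone's presentation of the bagtopos of a presheaf topos [12, Example B4.4.17], and state an inhabited analogue. For guarded recursion they first build a model on a frame with a well-founded basis, by localization, and specialize it to $\widehat\omega$. They then exhibit the slice over the object of clocks as a presheaf topos relative to $\widehat\omega$, and transport the model and its adequacy by stability theorems.

### 1.3 Goals and structure of this paper

We prove the main results of [15, §§5–6] in the following form. The terminology is recalled in Section 2 and Definition 3.1.

**Theorem 1.1.** *Let $\mathcal S$ be an elementary topos with a natural numbers object.*

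1. *For every internal category $\mathbb C$ in $\mathcal S$, the bagtopos of $\widehat{\mathbb C}$ is $\widehat{\mathrm{FP}(\mathbb C)}$, and its inhabited bagtopos is $\widehat{\mathrm{FP}^+(\mathbb C)}$.*
2. *The Bizjak–Møgelberg topos $\mathbf{BM}=\widehat{\mathrm{FP}(\omega)}$ classifies an object $K$ together with a $K$-indexed family of filters on $\omega$. The Sterling–Harper topos $\mathbf{SH}=\widehat{\mathrm{FP}^+(\omega)}$ classifies the same data with $K$ inhabited.*
3. *Let $\mathbf B$ be either of these topoi, and $K$ its generic indexing object. Then $\mathrm{Sh}(\mathbf B)/K$ is a globally adequate model of SGDT. Indeed, clock quantification $K_*$ inverts $\mathsf{next}:X\to{\blacktriangleright}X$ for every $X$.*
4. *The evaluation morphism $\epsilon:\mathbf B/K\to\widehat\omega$ is algebraic, presented by an internal category with a terminal object. The modality in (3) is the pointwise lift of that of $\widehat\omega$.*

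The proof rests on two formulas. If $G^\times$ is the product-preserving extension of a functor $G$ to lists, then
$$\mathrm{el}(G^\times)\cong\mathrm{FP}(\mathrm{el}\,G).$$
This gives both universal properties at once. If $U$ is a filter on $\omega$ in any topos, then
$${\blacktriangleright}X=\operatorname*{colim}_{m\in U^{\mathrm{op}}}X^{[m-1\in U]}$$
is a model of SGDT. So the data classified by $\mathbf B$ already determine a later modality in each clock. Frames, localizations and stability theorems are no longer needed, and (3) no longer depends on (4).

Several ingredients have earlier sources.

- The first half of (1) is Johnstone's theorem. We have not been able to consult his proof, which may overlap with Section 4. Jibladze [8] gives a different construction of bagtopoi, by gluing.
- Encoding a bag by its sum is familiar from [10, 5]. The elementary description of categories with filtered components goes back to [1, Exposé I, §2.7].
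- Our germs are a form of the plus construction (cf. [9]). For internal definitions of the later modality on *propositions*, see [7, 13].
- The explicit formula that we derive in Lemma 5.1 is the modality of [4, 16], and the limit calculation in Corollary 5.2 is the usual one for those models.

#### Structure of this paper

Section 2 fixes definitions and states the standard results we use. Section 3 constructs a model of SGDT from a filter. Section 4 proves (1) and (2), and Section 5 proves (3) and (4). Appendix A, which is not needed for Theorem 1.1, applies the germ construction to an arbitrary single-clock model.

## 2 Geometric universes, flat functors, and bags

As in [15], a *geometric universe* is an elementary topos with a natural numbers object. An *$\mathcal S$-topos* $\mathbf X$ is a geometric universe $\mathrm{Sh}(\mathbf X)$ with a bounded geometric morphism to $\mathcal S$. The 2-cells are transformations of inverse image functors. We write $\mathbf X/K$ for the topos corresponding to the slice $\mathrm{Sh}(\mathbf X)/K$.

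We write $\widehat{\mathbb C}$ for the topos of presheaves on an internal category $\mathbb C$, and $\mathsf y$ for the Yoneda embedding. A morphism is *algebraic* if its domain has this form over its codomain.

All arguments are constructive and use no choice. They take place in the internal language of the geometric universe at hand, whose objects we call sets. We use the same name for a structure in $\mathcal S$ and its inverse image in $\mathrm{Sh}(\mathbf X)$.

### 2.1 Flat functors and filters

A category is *cofiltered* if it is inhabited, any two objects are joined by a span, and any parallel pair is equalized by some morphism. A covariant set-valued functor $F$ is *flat* if its category of elements $\mathrm{el}\,F$ is cofiltered.

We use the commutation of filtered colimits with finite limits, and the following standard theorem.

**Theorem 2.1** (Diaconescu [6]; [12, Theorem B3.2.7]). *The category of morphisms of $\mathcal S$-topoi $\mathbf X\to\widehat{\mathbb C}$ is equivalent, pseudonaturally in $\mathbf X$, to the category of flat functors on $\mathbb C$ in $\mathrm{Sh}(\mathbf X)$. The identity morphism corresponds to $\mathsf y$.*

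**Example 2.2.** Let $\omega$ be the ordered natural numbers, and $F$ a flat functor on $\omega$. Any two elements of $Fn$ are images of one element along the unique arrow $m\le n$, so they are equal. Thus $F$ amounts to an inhabited, upward closed subset of $\omega$, that is, a *filter*. Conversely, every such subset is cofiltered.

### 2.2 Lists

**Construction 2.3.** The free finite product completion $\mathrm{FP}(\mathbb C)$ has as objects the finite lists $\Phi=\langle\Phi_0,\dots,\Phi_{|\Phi|-1}\rangle$ of objects of $\mathbb C$. A morphism $\Phi\to\Psi$ has, for each $l<|\Psi|$, a *component* $(i,a)$ with $i<|\Phi|$ and $a:\Phi_i\to\Psi_l$. Binary products are given by concatenation. We write $\mathrm{FP}^+(\mathbb C)$ for the full subcategory of nonempty lists.

Inverse image functors preserve list objects and finite limits, so they preserve both constructions.

### 2.3 Bagtopoi

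**Definition 2.4.** A *bag of points* of $\mathbf E$ at stage $\mathbf X$ is an object $K\in\mathrm{Sh}(\mathbf X)$ with a morphism $\epsilon:\mathbf X/K\to\mathbf E$. It is *inhabited* if $K\to1$ is epic. A morphism of bags is a map $\alpha:K\to K'$ with a 2-cell $\epsilon\Rightarrow\epsilon'\circ(\mathbf X/\alpha)$. The *(inhabited) bagtopos* of $\mathbf E$ is the $\mathcal S$-topos representing (inhabited) bags.

These are exactly the partial products used in [15]. A morphism from $\mathbf X$ to the classifier of (inhabited) objects is an (inhabited) object $K$, and the pullback of the classifier of pointed objects is $\mathbf X/K$. Hence partial product cones and their morphisms are bags and their morphisms.

**Observation 2.5.** By Theorem 2.1, a bag of points of $\widehat{\mathbb C}$ is a family $(G_k)_{k\in K}$ of flat functors on $\mathbb C$ in $\mathrm{Sh}(\mathbf X)$. A morphism is a map $\alpha:K\to K'$ with a family of transformations $G_k\to G'_{\alpha k}$.

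## 3 Synthetic guarded domain theory from a filter

**Definition 3.1** ([15, §3]). A *model of SGDT* is a geometric universe with a left exact endofunctor $\blacktriangleright$ and a transformation $\mathsf{next}:\mathrm{id}\to{\blacktriangleright}$ satisfying:

- *Well-pointedness:* $\mathsf{next}_{\blacktriangleright X}={\blacktriangleright}\mathsf{next}_X$.
- *Löb induction:* $({\blacktriangleright}\phi\Rightarrow\phi)\Rightarrow\phi$ for all $\phi:\Omega$.

Here the modality on $\Omega$ classifies the pullback of ${\blacktriangleright}1\rightarrowtail{\blacktriangleright}\Omega$ along $\mathsf{next}_\Omega$. In other words, ${\blacktriangleright}\phi$ means $\mathsf{next}\,\phi=\mathsf{next}\,\top$.

A model over $\mathcal S$ is *globally adequate* if the global sections functor to $\mathcal S$ inverts $\mathsf{next}_{\mathbb N}$. A *multi-clock model* is a geometric universe with an object $K$ and a model in the slice over $K$. *Clock quantification* is the dependent product $K_*$.

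**Construction 3.2** (Germs). For a proposition $q$, let $X^q$ be the set of functions $\{*\mid q\}\to X$. Given a cofiltered preorder $I$ and a monotone map $p:I\to\Omega$, put
$${\blacktriangleright}X=\operatorname*{colim}_{i\in I^{\mathrm{op}}}X^{p_i}.$$
An element is a *germ* $[i,x]$ with $x\in X^{p_i}$. Two germs $[i,x]$ and $[j,y]$ are equal when $x$ and $y$ agree on $p_l$ for some $l\le i,j$. Let $\mathsf{next}\,a$ be the germ of the constant function at $a$.

**Lemma 3.3.** *This functor is left exact and well-pointed, and*
$${\blacktriangleright}\phi\iff\exists i\in I.\ (p_i\Rightarrow\phi).$$

*Proof.* It is a filtered colimit of left exact functors, so it is left exact.

For $\xi=[i,x]$ we have
$$\mathsf{next}\,\xi=[i,\lambda z.\,\xi],\qquad({\blacktriangleright}\mathsf{next})\,\xi=[i,\lambda z.\,\mathsf{next}(xz)].$$
Given $z\in\{*\mid p_i\}$, the function $x$ is constant at $xz$, so $\xi=\mathsf{next}(xz)$. This proves well-pointedness.

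Finally, the constant functions at $\phi$ and $\top$ agree on $p_i$ exactly when $p_i\Rightarrow\phi$. ∎

**Theorem 3.4.** *Let $U$ be a filter on $\omega$ in any geometric universe. Take $I=U$, and let $p_m$ be the proposition $m-1\in U$, understood as false for $m=0$. Then Construction 3.2 is a model of SGDT.*

*Proof.* The map $p$ is monotone because $U$ is upward closed. By Lemma 3.3, only Löb induction remains.

Assume ${\blacktriangleright}\phi\Rightarrow\phi$. We prove $m\in U\Rightarrow\phi$ by induction on $m$. The implication $p_m\Rightarrow\phi$ holds vacuously if $m=0$, and is the induction hypothesis otherwise. So $m\in U$ gives ${\blacktriangleright}\phi$, and hence $\phi$. Since $U$ is inhabited, $\phi$ holds. ∎

## 4 The universal property of the multi-clock topoi

Throughout, $L$ stands for either $\mathrm{FP}$ or $\mathrm{FP}^+$.

### 4.1 Equalizing morphisms of lists

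**Lemma 4.1.** *For a category $\mathbb D$, every parallel pair in $L\mathbb D$ is equalized by some morphism if and only if every connected component of $\mathbb D$ is cofiltered.*

*Proof.* Suppose the connected components are cofiltered. Two morphisms of lists can be equalized one entry of the codomain at a time, so it suffices to treat a pair
$$(i,a),\,(j,b):\Phi\to\langle d\rangle.$$
The objects $\Phi_i,\Phi_j,d$ lie in one connected component. Hence there are $s:e\to\Phi_i$ and $t:e\to\Phi_j$ with $as=bt$, and we may take $s=t$ if $i=j$. (Equality of indices is decidable.) Define $\langle e\rangle\times\Phi\to\Phi$ to have component $(0,s)$ at $i$, component $(0,t)$ at $j$, and the projections elsewhere. This equalizes the pair.

Conversely, suppose parallel pairs in $L\mathbb D$ can be equalized. The pair $(0,a),(0,b):\langle c\rangle\to\langle d\rangle$ shows that any parallel pair $a,b$ in $\mathbb D$ can be equalized. The pair $(0,a),(1,b):\langle c,c'\rangle\to\langle d\rangle$ shows that any cospan $a,b$ in $\mathbb D$ can be completed to a commutative square. Being joined by a span is therefore transitive, so it is the relation of lying in the same connected component. Thus each connected component is cofiltered. ∎

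### 4.2 Flat functors on lists are bags

*Proof of Theorem 1.1(1).* Work in $\mathrm{Sh}(\mathbf X)$. For a set-valued functor $G$ on $\mathbb C$, define $G^\times$ on $L\mathbb C$ by $G^\times\Phi=\prod_i G\Phi_i$. We show that
$$(G_k)_{k\in K}\ \longmapsto\ \Big(\sum_{k\in K}G_k\Big)^{\!\times}\tag{4.1}$$
is an equivalence from bags (inhabited, if $L=\mathrm{FP}^+$) to flat functors on $L\mathbb C$. The construction commutes with inverse images, so this suffices by Theorem 2.1 and Observation 2.5.

*Sums.* Cofiltered categories are connected, so the $\mathrm{el}\,G_k$ are precisely the connected components of $\mathrm{el}\sum_kG_k$. A transformation between two such sums sends each connected component into a unique one, so it is the same thing as a morphism of bags. Moreover, every functor is the sum of its connected components. Summation therefore identifies bags with the functors $G$ such that $\mathrm{el}\,G$ has cofiltered connected components. The bag is inhabited exactly when $\mathrm{el}\,G$ is.

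*Products.* The functor $G\mapsto G^\times$ is fully faithful, by naturality with respect to projections. A flat functor $F$ on $L\mathbb C$ is a filtered colimit of representables, so it preserves the finite products that exist there. Hence $F\cong G^\times$ for $Gc=F\langle c\rangle$.

It remains to determine when $G^\times$ is flat. An element of $G^\times$ is a list of elements of $G$, and a morphism of elements is given componentwise. That is,
$$\mathrm{el}(G^\times)\cong L(\mathrm{el}\,G).$$
This category has binary products. By Lemma 4.1, it is cofiltered exactly when it is inhabited and $\mathrm{el}\,G$ has cofiltered connected components. It is always inhabited if $L=\mathrm{FP}$, and is inhabited exactly when $\mathrm{el}\,G$ is if $L=\mathrm{FP}^+$. These are the conditions found above for sums of bags. ∎

**Corollary 4.2** (Theorem 1.1(2)). *Morphisms $\mathbf X\to\mathbf{BM}$ correspond to pairs $(K,\phi)$, where $K\in\mathrm{Sh}(\mathbf X)$ and $\phi\subseteq K\times\omega$ satisfies*
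$$\phi(k,m)\vdash\phi(k,n)\quad(m\le n),\qquad\qquad\top\vdash\textstyle\bigvee_n\phi(k,n).$$
*The 2-cells correspond to maps $K\to K'$ preserving the predicate. The same holds for $\mathbf{SH}$ with the further axiom $\top\vdash\exists k.\top$.*

*Proof.* Take $\mathbb C=\omega$ and use Example 2.2. ∎

**Observation 4.3** (The generic bag). The generic flat functor on $L\omega$ is $\mathsf y$, and
$$\mathsf y\langle n\rangle(\Phi)=\{i<|\Phi|\mid\Phi_i\le n\}.$$
Taking connected components, the generic indexing object is $K=\operatorname{colim}_n\mathsf y\langle n\rangle$. So $K(\Phi)=\{i\mid i<|\Phi|\}$ is the usual presheaf of clocks, and the filter of $i\in K(\Phi)$ is $\{n\mid\Phi_i\le n\}$.

## 5 Guarded recursion in the bagtopos

Let $\mathbf B=\widehat{L\omega}$. The generic bag is a filter $U$ on $\omega$ in $\mathrm{Sh}(\mathbf B)/K$, classified by $\epsilon$. By Theorem 3.4, this slice is a model of SGDT. It remains to compute the modality.

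We identify the slice with presheaves on the category $\mathbb P$ of pairs $(\Phi,i)$ with $i\in K(\Phi)$. A morphism $(\Psi,j)\to(\Phi,i)$ is a function $h:|\Phi|\to|\Psi|$ with $h(i)=j$ and $\Psi_{h(l)}\le\Phi_l$ for all $l$.

Write $U_m$ for the proposition $m\in U$, and put $U_{-1}=0$. By Observation 4.3, $U_m$ holds at $(\Psi,j)$ exactly when $\Psi_j\le m$. Consequently
$$\mathsf y(\Phi,i)\times U_m\cong\mathsf y(\Phi[i\mapsto m],i)\qquad(0\le m\le\Phi_i),\tag{5.1}$$
where $\Phi[i\mapsto m]$ is $\Phi$ with its $i$-th entry replaced by $m$.

**Lemma 5.1.** *For every presheaf $X$ on $\mathbb P$,*
$$({\blacktriangleright}X)(\Phi,i)\cong\begin{cases}1&\text{if }\Phi_i=0,\\ X(\Phi[i\mapsto\Phi_i-1],i)&\text{otherwise.}\end{cases}$$
*Both $\mathsf{next}$ and the restriction maps of ${\blacktriangleright}X$ are given by restriction in $X$.*

*Proof.* Put $n=\Phi_i$. Sums and quotients of presheaves are computed pointwise, so the left side is the colimit of the sets $X^{U_{m-1}}(\Phi,i)$ for $m\ge n$, in the direction of decreasing $m$. This diagram ends at $m=n$. Its colimit is therefore
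$$X^{U_{n-1}}(\Phi,i)=\mathrm{Hom}\big(\mathsf y(\Phi,i)\times U_{n-1},\,X\big),$$
with $\mathsf{next}$ and restriction acting by precomposition. Now apply (5.1), or $U_{-1}=0$ if $n=0$. ∎

**Corollary 5.2** (Theorem 1.1(3)). *The map $K_*\mathsf{next}_X$ is invertible for every $X$. In particular, the model is globally adequate.*

*Proof.* Fix $\Gamma\in L\omega$ and put $X_n=X(\langle n\rangle\times\Gamma,0)$. Since $K=\operatorname{colim}_n\mathsf y\langle n\rangle$,
$$(K_*X)(\Gamma)=\mathrm{Hom}_{/K}(K\times\mathsf y\Gamma,X)=\lim\,(X_0\leftarrow X_1\leftarrow\cdots).$$
By Lemma 5.1, the tower for ${\blacktriangleright}X$ is $1\leftarrow X_0\leftarrow X_1\leftarrow\cdots$. The map $\mathsf{next}$ sends a compatible sequence $(x_0,x_1,\dots)$ to $(*,x_0,x_1,\dots)$, which is a bijection. Adequacy follows because the global sections functor of $\mathrm{Sh}(\mathbf B)/K$ factors through $K_*$. ∎

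For the last part we use the standard description of iterated presheaves [12, Lemma B2.5.3]. If $\mathbb D$ is an internal category in presheaves on $\mathbb C$, then internal presheaves on $\mathbb D$ are equivalent to presheaves on the Grothendieck construction $\mathbb C\rtimes\mathbb D$. Under this equivalence, the constant presheaf functor is precomposition with the projection to $\mathbb C$.

**Corollary 5.3** (Theorem 1.1(4)). *The morphism $\epsilon$ is algebraic, presented by an internal category with a terminal object, and $\blacktriangleright$ is the pointwise lift of the later modality of $\widehat\omega$.*

*Proof.* Let $\mathbb D(n)\subseteq\mathbb P$ be the full subcategory of pairs with $\Phi_i=n$. For $m\le n$, restrict by $(\Phi,i)\mapsto(\Phi[i\mapsto m],i)$, leaving index functions unchanged. This defines an internal category $\mathbb D$ in presheaves on $\omega$. The objects $(\langle n\rangle,0)$ are terminal and stable under restriction.

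By (5.1), $\mathbb P\cong\omega\rtimes\mathbb D$, with projection $(\Phi,i)\mapsto\Phi_i$. Precomposition with this projection sends $\mathsf yn$ to $U_n$. By Theorem 2.1, the algebraic morphism presented by $\mathbb D$ is therefore $\epsilon$.

The pointwise lift of the later modality has value $1$ at $d\in\mathbb D(0)$ and value $X(d|_n)$ at $d\in\mathbb D(n+1)$, with all structure maps given by restriction. This is the description in Lemma 5.1. ∎

## References

1. M. Artin, A. Grothendieck and J.-L. Verdier. *Théorie des topos et cohomologie étale des schémas*, tome 1. Lecture Notes in Mathematics 269, Springer, 1972.
2. R. Atkey and C. McBride. Productive coprogramming with guarded recursion. *ICFP*, 2013.
3. L. Birkedal, R. E. Møgelberg, J. Schwinghammer and K. Støvring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. *Log. Methods Comput. Sci.* 8(4), 2012. arXiv:1208.3596.
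4. A. Bizjak and R. E. Møgelberg. Denotational semantics for guarded dependent type theory. *Math. Structures Comput. Sci.* 30, 2020. arXiv:1802.03744.
5. M. Bunge and J. Funk. *Singular Coverings of Toposes*. Lecture Notes in Mathematics 1890, Springer, 2006.
6. R. Diaconescu. Change of base for toposes with generators. *J. Pure Appl. Algebra* 6, 1975.
7. L. Esakia, M. Jibladze and D. Pataraia. Scattered toposes. *Ann. Pure Appl. Logic* 103, 2000.
8. M. Jibladze. Lower bagdomain as a glueing. *Proc. A. Razmadze Math. Inst.* 118, 1998.
9. P. T. Johnstone. The associated sheaf functor in an elementary topos. *J. Pure Appl. Algebra* 4, 1974.
10. P. T. Johnstone. Partial products, bagdomains and hyperlocal toposes. In *Applications of Categories in Computer Science*, Cambridge University Press, 1992.
11. P. T. Johnstone. Variations on the bagdomain theme. *Theoret. Comput. Sci.* 136, 1994.
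12. P. T. Johnstone. *Sketches of an Elephant*. Oxford University Press, 2002.
13. T. Litak. Constructive modalities with provability smack. arXiv:1708.05607.
14. H. Nakano. A modality for recursion. *LICS*, 2000.
15. D. Palombi and J. Sterling. Classifying topoi in synthetic guarded domain theory. *MFPS 2022*, ENTICS 1. arXiv:2210.04636.
16. J. Sterling and R. Harper. Guarded computational type theory. *LICS*, 2018. arXiv:1804.09098.
17. S. Vickers. Geometric theories and databases. In *Applications of Categories in Computer Science*, Cambridge University Press, 1992.

## Appendix A Arbitrary single-clock models

In [15], a model of SGDT is lifted along a bounded geometric morphism by choosing a site and applying two stability theorems. Germs give a lift that needs neither a site nor boundedness.

Let $(\mathcal E,\blacktriangleright)$ be a model, and $f:\mathcal F\to\mathcal E$ a geometric morphism. Order $I=\{q:\Omega\mid{\blacktriangleright}q\}$ by implication, and put $D=\{q\in I\mid q\}$. Then $I$ is cofiltered, since $\blacktriangleright$ preserves finite meets, and $D$ is upward closed. Both properties are preserved by $f^*$. Apply Construction 3.2 to $f^*I$, with $p_i$ the proposition $i\in f^*D$, and call the result $\blacktriangleright'$.

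**Theorem A.1.** *The pair $(\mathcal F,\blacktriangleright')$ is a model of SGDT, and $f^*{\blacktriangleright}\psi\le{\blacktriangleright'}f^*\psi$ for every subterminal object $\psi$ of $\mathcal E$.*

*Proof.* Put $J=\{q\in I\mid q\Rightarrow\psi\}$. Then ${\blacktriangleright}\psi$ implies that $J$ is inhabited, and $q\in J\cap D$ implies $\psi$. The functor $f^*$ preserves both implications, so the inequality follows from Lemma 3.3.

Let $\chi$ be the sentence $\forall\phi.\,(({\blacktriangleright'}\phi\Rightarrow\phi)\Rightarrow\phi)$ of $\mathcal F$. We claim ${\blacktriangleright'}\chi\le\chi$. Assume ${\blacktriangleright'}\chi$ and ${\blacktriangleright'}\phi\Rightarrow\phi$. Then $\chi\Rightarrow\phi$, so monotonicity gives ${\blacktriangleright'}\phi$, and hence $\phi$. Therefore
$$f^*{\blacktriangleright}f_*\chi\ \le\ {\blacktriangleright'}f^*f_*\chi\ \le\ {\blacktriangleright'}\chi\ \le\ \chi.$$
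By adjunction, ${\blacktriangleright}f_*\chi\le f_*\chi$. Löb induction in $\mathcal E$ gives $f_*\chi=\top$, and so $\chi=\top$. ∎

Taking $f$ to be the evaluation morphism of a bag gives a multi-clock model from any bag of points of any single-clock model. This applies in particular to the generic bag on the bagtopos.

**Scholium A.2.** This lift depends only on the action of $\blacktriangleright$ on propositions. In this generality we claim neither global adequacy nor agreement with the site-dependent lift of [15].

For the topos of trees, it recovers Theorem 3.4. There ${\blacktriangleright}q$ is equivalent to $\exists m\in U.\,(U_{m-1}\Rightarrow q)$, with $U$ the generic filter: at stage $n$, both say that $n=0$ or that $q$ holds at $n-1$. So $m\mapsto U_{m-1}$ is a coinitial monotone map $U\to I$. It remains so under $f^*$, and the two constructions have the same germs.
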